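\documentclass[notitlepage]{scrartcl}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Supercritical Percolation on the Hypercube: Sparse Cuts are Juntas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-4em}
\begin{abstract}
We study site and bond percolation on the hypercube $Q^d$ with $p=c/d$, for every fixed $c>1$. We show that typically every sparse cut of the giant component is close to a cut depending on boundedly many coordinates, and we find the asymptotic cost of each such shape. It follows that the rescaled edge-isoperimetric profile of the giant converges to the Takagi function, and that the giant, given as an unlabelled graph, approximately determines its own embedding in $Q^d$. We also show that in site percolation a positive fraction of the giant lies on one cycle.
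\end{abstract}

\section{Introduction}
Let $Q^d$ be the graph on $\{0,1\}^d$ whose edges join the pairs at Hamming distance one, and write $n=2^d$. Fix $c>1$ and let $p=c/d$. In \emph{site percolation}, a random set $R$ contains each vertex independently with probability $p$, and we put $G=Q^d[R]$. In \emph{bond percolation}, $G$ is the spanning subgraph containing each edge independently with probability $p$. Let $N$ be the expected order of $G$, so that $N=pn$ in the first model and $N=n$ in the second. Let $L_1$ be the vertex set of the largest component of $G$, and let $y=y(c)\in(0,1)$ solve $y=1-e^{-cy}$.

The sizes of the components are well understood. Ajtai, Koml\'os, and Szemer\'edi \cite{AKS} found the giant component in bond percolation. Bollob\'as, Kohayakawa, and \L uczak \cite{BKL92} showed that it has $(y+o(1))N$ vertices and that all other components have $O(d)$ vertices. For site percolation, the giant was found in \cite{BKL94}, and the bound $O(d)$ for the other components was proved, for small constant $c-1$, by Diskin and Krivelevich \cite{DK}; see also \cite{DKM}. In these respects $G$ behaves like a binomial random graph of average degree $c$.

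The geometry of the cube becomes visible when one tries to cut the giant. For $S\subseteq V(G)$, let $e(S)$ be the number of edges of $G$ with exactly one end in $S$. Splitting along a coordinate halves $L_1$ at a cost of only $O(N/d)$ edges. For bond percolation, Erde, Kang, and Krivelevich \cite{EKK} showed that this is optimal up to a polynomial factor in $d$, and Diskin, Erde, Kang, and Krivelevich \cite{DEKK} reduced the factor to $\log d$. Anastos, Diskin, Lichev, and Zhukovskii removed it, on the way to finding the order of the mixing time of the giant:

\begin{thm}[Theorem 3 of \cite{ADLZ}]
In bond percolation, for every $\delta\in(0,1)$ there is $\eta>0$ such that \textbf{whp} every $S\subseteq L_1$ with $\delta yn\le |S|\le(1-\delta)yn$ satisfies $e(S)\ge \eta|S|/d$.
\end{thm}

This leaves open the asymptotic size of the optimal cuts, and their shape. For percolation on $\mathbb Z^k$ such questions go back to Benjamini, and the answer is a Wulff shape \cite{BLPR,Gold}. On the hypercube, Kapralov, Trevisan, and Wrzos-Kaminska \cite{KTW} showed that the sparsest balanced cuts in bond percolation are close to coordinate cuts when $p\ge C\log d/d$; see \cite{BMW} for the algorithmic problem. For site percolation we know of no earlier result giving even the order of the optimal cuts.

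We answer both questions, in both models and for every $c>1$. The \emph{Takagi function} is the continuous function
\[T(x)=\sum_{j\ge0}2^{-j}\operatorname{dist}(2^jx,\mathbb Z).\]

\begin{theorem}\label{profile}
Fix $c>1$. In both site and bond percolation, \textbf{whp}, uniformly in $0\le s\le |L_1|$,
\[\min_{S\subseteq L_1,\ |S|=s}e(S)=\left(cy^2\,T\!\left(\frac{s}{|L_1|}\right)+o(1)\right)\frac Nd .\]
\end{theorem}

In particular, a minimum bisection of the giant has $(\kappa+o(1))N/d$ edges, where
\[\kappa=cy^2/2.\]
Theorem \ref{profile} follows from a description of \emph{all} cuts with $O(N/d)$ edges. A set $J\subseteq V(Q^d)$ is a \emph{$k$-junta} if membership in it depends on at most $k$ coordinates. For $A\subseteq V(Q^d)$, let $\partial A$ be its edge boundary in $Q^d$. Let $\Inf_i(A)$ be the fraction of the edges in direction $i$ that lie in $\partial A$, and let $\Inf(A)=\sum_i\Inf_i(A)=2|\partial A|/n$.

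\begin{theorem}\label{structure}
Fix $c>1$ and $\eta>0$. The following hold in both models.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $K$ there is $k$ such that \textbf{whp}, for every $S\subseteq L_1$ with $e(S)\le KN/d$, there is a $k$-junta $J$ with
\[|S\triangle(J\cap L_1)|\le\eta N\qquad\text{and}\qquad e(S)\ge(\kappa\Inf(J)-\eta)N/d.\]
\item For every fixed $k$, \textbf{whp}, for every $k$-junta $J$ there is $S\subseteq L_1$ with
\[|S\triangle(J\cap L_1)|=O(N/d)\qquad\text{and}\qquad e(S)\le(\kappa\Inf(J)+\eta)N/d.\]
\end{enumerate}
\end{theorem}

As a consequence, the coordinates can be recovered as soon as there is a giant component. A \emph{bisection} is a set $S\subseteq L_1$ of size $\lfloor|L_1|/2\rfloor$, and a \emph{half-cube} is a set of the form $\{x:x_i=a\}$.

\begin{theorem}\label{recovery}
Fix $c>1$. The following hold in both models.
\begin{enumerate}[label=\textup{(\alph*)}]
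\item There is an absolute constant $C$ such that for every $\rho>0$, \textbf{whp} every bisection $S$ with $e(S)\le(1+\rho)\kappa N/d$ agrees with a half-cube on all but $C\rho|L_1|$ vertices of $L_1$.
\item From the unlabelled graph $G[L_1]$ one can compute a map $\varphi:L_1\to\{0,1\}^d$ such that \textbf{whp}, for some automorphism $\pi$ of $Q^d$, the average over $v\in L_1$ of the Hamming distance between $\varphi(v)$ and $\pi(v)$ is $o(d)$.
\end{enumerate}
\end{theorem}

We make no claim about the efficiency of the procedure in (b).

Anastos \cite{A} recently proved that in bond percolation the giant contains a cycle of linear length. Our first lemmas also give a short proof of the corresponding statement for sites.

\begin{theorem}\label{cycle}
Fix $c>1$. In site percolation, \textbf{whp} $G$ contains a cycle of length $\Omega_c(n/d)$.
\end{theorem}

The main obstacle to Theorem \ref{structure} is that a cut with $N/d$ edges can be chosen in $\exp(\Theta(N\log d/d))$ ways, which is too many for a union bound after sprinkling. In Section 2 we show that most of the giant is a small-set expander. In Section 3 we use its spectrum to approximate all sparse cuts, up to $O(N/d)$ vertices, by a far smaller family. Sprinkling then turns each such cut into a subset of $Q^d$ of bounded influence. In Section 4 we find the constant $\kappa$ by routing flow along random walks. Section 5 contains the proofs of Theorems \ref{profile}--\ref{recovery}, and Section 6 that of Theorem \ref{cycle}.

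An event holds \textbf{whp} if its probability tends to one as $d\to\infty$, and \textbf{wvhp} if its probability is $1-d^{-\omega(1)}$. The latter allows union bounds over polynomially many events. We write $\mu(A)=|A|/n$. We write $\Gamma(U)$ for the set of vertices of $Q^d$ with a neighbour in $U$, and $\deg_R(w)$ for the number of neighbours of $w$ in $R$. Norms are Euclidean. In both models $N\ge n/d$, and an edge of $Q^d$ belongs to $G$ with probability $pN/n$.

We use the following standard facts. The edge-isoperimetric inequality \cite{H64,Hart}, in the form given in \cite{Guu}, states that
\begin{equation}\label{harper}
\Inf(A)\ge 2T(\mu(A)),
\end{equation}
with equality for initial segments of the binary order. Every subgraph of $Q^d$ on $s$ vertices has average degree at most $\log_2s$. A vertex in a graph of maximum degree $D$ lies in at most $(eD)^{s-1}$ subtrees with $s$ vertices \cite{BFM}. Finally, McDiarmid's inequality states that a function of $q$ independent variables, each of which can change it by at most $\Lambda$, deviates from its mean by at least $t$ with probability at most $2\exp(-2t^2/(q\Lambda^2))$.

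\section{Small sets expand}
In this section we assume only that $pd\to c>1$, so that the results apply to subcubes as well. Put $m=\exp(d^{0.9})$.

A random variable is \emph{local at $v$} if it is determined by the percolation within Hamming distance $2\ln^2d$ of $v$. An event is \emph{almost local at $v$} if \textbf{wvhp} its indicator agrees with an indicator that is local at $v$.

\begin{claim}\label{conc}
Let $X$ be a sum with at most $d$ terms for each $v\in V(Q^d)$. Suppose that each of these terms is either local at $v$ with values in $[0,d^2]$, or the indicator of an event that is almost local at $v$, with a uniform error bound. Then \textbf{wvhp} $|X-\E X|\le n/d^3=o(N/d)$. If all the terms are local, then the failure probability is at most $e^{-\sqrt n}$.
\end{claim}
\begin{proof}
A sum of local terms is a function of at most $dn$ independent variables, each changing it by at most $d^{O(\ln^2d)}=n^{o(1)}$. By McDiarmid's inequality, it is within $n/d^4$ of its mean with probability at least $1-e^{-\sqrt n}$. Replacing the almost local terms by local ones changes $X$ by a quantity whose absolute value has mean $nd^{-\omega(1)}$, and Markov's inequality completes the proof.
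\end{proof}

In particular, \textbf{wvhp} $G$ has $O(N/d)$ edges in each direction, and in the site model
\begin{equation}\label{squares}
\sum_{w\in V(Q^d)}\deg_R(w)^2=O(n),\qquad \sum_{w\in R}\deg_R(w)^2=O(N).
\end{equation}

Small subsets of $Q^d$ can have neighbourhoods much smaller than $d$ times their size. The next lemma shows that subsets of $R$ do not. Its proof uses small samples in the manner of Sapozhenko \cite{Sap}.

\begin{lemma}\label{lossless}
Fix $\delta\in(0,1)$. In the site model, with probability $1-n^{-\omega(1)}$, every $U\subseteq R$ with $|U|\le m$ satisfies $|\Gamma(U)|\ge(1-\delta)d|U|$.
\end{lemma}
\begin{proof}
Let $U$ be an inclusion-minimal violating set, and let $s=|U|$. By minimality, $U$ is connected in the graph joining vertices at distance two, and every $u\in U$ has at least $\delta d$ neighbours that are \emph{shared}, that is, adjacent to another vertex of $U$. Two vertices have at most two common neighbours. So every $u\in U$ is at distance two from at least $\delta d/2$ vertices of $U$, and $s\ge\delta d/2$.

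Put $\sigma=d^{-0.95}$. We use the following observation twice. If each $u\in U$ is assigned a subset of $U$ of size at least $\delta d/4$, then some $F\subseteq U$ with $|F|\le2\sigma s$ meets the subset assigned to every $u\in U\setminus F$. To see this, sample $U$ at rate $\sigma$ and add the vertices whose subsets were missed. The expected size of the result is at most $\sigma s+se^{-\sigma\delta d/4}\le2\sigma s$.

First take such an $F$ with every vertex of $U$ within distance two of $F$. Let $X$ be the set of vertices within distance three of $F$. Then $U\cup\Gamma(U)\subseteq X$ and $|X|\le2\sigma sd^3$. Every subgraph of $Q^d[X]$ has average degree at most $r:=2d^{0.9}$, so $Q^d[X]$ has an orientation with all out-degrees at most $r$. Fix one such orientation, depending only on $F$. For $u'\in X$, let $O(u')$ be the set of out-neighbours of the vertices of $X$ adjacent to $u'$. Then $|O(u')|\le dr$.

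For $u\in U$, all but at most $r$ of the edges from its shared neighbours are directed towards $u$. Hence $u\in O(u')$ for at least $(\delta d-r)/2\ge\delta d/4$ vertices $u'\in U$. The observation now gives $F'\subseteq U$ with $|F'|\le2\sigma s$ and
\[U\subseteq Y:=F'\cup\bigcup_{u'\in F'}O(u'),\qquad |Y|\le5sd^{0.95}.\]

The set $F$ is connected in the graph joining vertices at distance at most six, and $F'\subseteq X$. So for given $s$ there are at most $ns(ed^6)^{2\sigma s}(ed^3)^{2\sigma s}=ne^{o(s)}$ choices of $(F,F')$, and each choice determines $Y$. For a fixed $Y$ we have $P(|Y\cap R|\ge s)\le(e|Y|p/s)^s\le d^{-0.04s}$. Summing over $s\ge\delta d/2$ proves the lemma.
\end{proof}

Let $\gamma\in(0,1)$. A set $X\subseteq V(G)$ is \emph{$\gamma$-weak} if $G[X]$ is connected, $|X|\le m$, and fewer than $\gamma|X|$ of its vertices have a $G$-neighbour outside $X$. A vertex of $G$ is \emph{$\gamma$-sturdy} if it lies in no $\gamma$-weak set. Let $L$ be the set of vertices in components of $G$ of order greater than $d^2$. Components of order at most $m$ are weak, so a sturdy vertex lies in a component of order greater than $m$.

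\begin{lemma}\label{sturdy}
For every $\delta>0$ there is $\gamma\in(0,1)$ such that the following hold in both models.
\begin{enumerate}[label=\textup{(\alph*)}]
\item With probability $1-n^{-\omega(1)}$, every $\gamma$-weak set has fewer than $d^2$ vertices.
\item Given that $v\in V(G)$, the vertex $v$ is $\gamma$-sturdy with probability at least $y-\delta$ for large $d$, and it lies in $L$ with probability $y+o(1)$.
\item The events that $v$ is $\gamma$-sturdy and that $v\in L$ are almost local at $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $1+\ln c<c$, we can choose a small $\gamma_0>0$ with
\[2a:=c(1-\gamma_0)^2-1-\ln c-\gamma_0\ln(e/\gamma_0)>0.\]
In the site model, let $\mathcal G$ be the event of Lemma \ref{lossless} with $\gamma_0$ in place of $\delta$. In the bond model, let $\mathcal G$ be the sure event.

Given that $v\in V(G)$, we bound the probability that $\mathcal G$ holds and $v$ lies in a $\gamma_0$-weak set $X$ of size $s$. There are at most $(ed)^{s-1}$ choices for a spanning tree of $X$, and each is present with probability $p^{s-1}$. There are at most $(e/\gamma_0)^{\gamma_0s}$ choices for the set $U\subseteq X$ of vertices with no $G$-neighbour outside $X$, and $|U|\ge(1-\gamma_0)s$. In the site model we need only consider $U$ with $|\Gamma(U)|\ge(1-\gamma_0)d|U|$, and all of $\Gamma(U)\setminus X$ must be absent. In the bond model, at least $d|U|-s\log_2s$ edges leaving $X$ must be absent. So the probability is at most
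\begin{equation}\label{weakbound}
(epd)^{s}(e/\gamma_0)^{\gamma_0s}(1-p)^{((1-\gamma_0)^2-o(1))ds}\le e^{-as}.
\end{equation}

Let $\gamma\le\gamma_0$. Summing \eqref{weakbound} over $v$ and $s\ge d^2$ gives (a). Summing over $s>\ln^2d$ shows that \textbf{wvhp} $v$ lies in no weak set of size greater than $\ln^2d$. On this event, both properties in (c) are decided by the connected sets of size at most $\ln^2d$ that contain $v$. This gives (c).

For fixed $M$, let $y_M$ be the probability that a Galton--Watson tree with Poisson$(c)$ offspring has more than $M$ vertices, so that $y_M\downarrow y$. While the first $M$ vertices of a component are explored, each has $d-O(M)$ unexamined neighbours. So, given that $v\in V(G)$, the component of $v$ has more than $M$ vertices with probability $y_M+o(1)$. If $\gamma\le1/M$, then a $\gamma$-weak set of size at most $M$ is a component. Thus $v$ is sturdy with conditional probability at least $y_M-\sum_{s>M}e^{-as}-o(1)$, which exceeds $y-\delta$ for large $M$. The conditional probability that $v\in L$ lies between this quantity and $y_M+o(1)$ for every $M$, which proves (b).
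\end{proof}

For fixed $k$ there are only polynomially many $k$-juntas. So by Claim \ref{conc}, \textbf{wvhp}
\begin{equation}\label{equi}
|J\cap L|=(y\mu(J)+o(1))N\qquad\text{for every $k$-junta $J$.}
\end{equation}

We next remove the weak parts of $G$, much as one removes the islands of a graph with anchored expansion \cite{Vir}.

\begin{lemma}\label{core}
Suppose that every $\gamma$-weak set has fewer than $d^2$ vertices. Then $G$ has an induced subgraph $H$, containing all $\gamma$-sturdy vertices, in which every set $U$ of at most $m/d^4$ vertices has at least $\gamma|U|$ neighbours outside $U$.
\end{lemma}
\begin{proof}
Start with $H=G$. As long as the conclusion on expansion fails, delete from $H$ an inclusion-minimal violating set $U_j$. Let $B_j$ be its external neighbourhood in $H$ at that moment. Then $|B_j|<\gamma|U_j|$, and $X_j=U_j\cup B_j$ is connected by minimality.

We show by induction that every component $X$ of $G[X_1\cup\dots\cup X_j]$ is weak. Such an $X$ is a union of sets $X_i$. All $G$-neighbours of $U_i$ lie in $X_1\cup\dots\cup X_i$, so only vertices of the sets $B_i$ can have neighbours outside $X$. The sets $U_i$ are disjoint, so there are fewer than $\gamma|X|$ such vertices. The components present before step $j$ are weak, and hence have fewer than $d^2$ vertices. The new component therefore has at most $|X_j|(1+(d+1)d^2)\le m$ vertices. This completes the induction, and shows that no deleted vertex is sturdy.
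\end{proof}

Put $m_0=\exp(d^{0.8})$. Call a graph \emph{$\gamma$-expanding} if every set $U$ of at most $m_0$ vertices has at least $\gamma|U|$ neighbours outside $U$. Lemma \ref{core}, applied in a subcube of dimension at least $d/2$, produces a $\gamma$-expanding graph. Disjoint unions of such graphs are $\gamma$-expanding, and their components have more than $m_0$ vertices. We use the same letter for such a graph and for its vertex set.

Let $\Delta$ be the Laplacian of $H$, with quadratic form $\mathcal E(f)=\sum_{uv\in E(H)}(f(u)-f(v))^2$. The symmetric matrix $e^{-t\Delta}$ is the transition kernel of the continuous-time walk that crosses each incident edge at rate one. The following lemma combines a bound in the style of Alon \cite{Alon} with the usual Nash argument.

\begin{lemma}\label{heat}
Let $H$ be $\gamma$-expanding, and put $\lambda=\gamma^2/9$ and $\tau=\ln^2d$. Then $\|e^{-\tau\Delta}\one_v\|^2\le2e^{-2\lambda\tau}=d^{-\omega(1)}$ for every $v\in H$. Moreover, $\Delta$ has at most $|H|d^{-\omega(1)}$ eigenvalues in $[0,\lambda/2]$.
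\end{lemma}
\begin{proof}
Let $f\ge0$ be supported on at most $m_0$ vertices, and let $f^*(v)$ be the maximum of $f$ on the closed neighbourhood of $v$. Expansion of the level sets of $f$ gives $\|f^*\|^2\ge(1+\gamma)\|f\|^2$. Each nonzero difference $f^*(v)-f(v)$ is attained on an edge whose lower end is $v$, so
\[\mathcal E(f)\ge\|f^*-f\|^2\ge(\sqrt{1+\gamma}-1)^2\|f\|^2\ge\lambda\|f\|^2.\]
Let $h_t=e^{-t\Delta}\one_v$, which is a probability vector. Taking $f=(h_t-1/m_0)_+$, we obtain
\[\frac{d}{dt}\|h_t\|^2=-2\mathcal E(h_t)\le-2\mathcal E(f)\le-2\lambda\left(\|h_t\|^2-2/m_0\right).\]
Hence $\|h_\tau\|^2\le e^{-2\lambda\tau}+2/m_0\le2e^{-2\lambda\tau}$. It follows that the trace of $e^{-2\tau\Delta}$ is at most $2e^{-2\lambda\tau}|H|$. Each eigenvalue in $[0,\lambda/2]$ contributes at least $e^{-\lambda\tau}$ to this trace.
\end{proof}

\section{Sparse cuts are close to juntas}
We will transfer the following theorem from $Q^d$ to $G$.

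\begin{thm}[Friedgut \cite{F}]\label{friedgut}
For all $K,\zeta>0$ there is $k$ such that, for every $d$ and every $A\subseteq V(Q^d)$ with $\Inf(A)\le K$, there is a $k$-junta $J$ with $\mu(A\triangle J)\le\zeta$.
\end{thm}

Two ideas in the proof below are borrowed. Disjoint subcubes were used to show that large components are everywhere dense in \cite{AKS,BKL94,EKK,DK}. Sparse cuts were approximated by enumerating a low eigenspace in \cite{ABS}.

\begin{lemma}\label{junta}
For all $K,\eta>0$ there is $k$ such that \textbf{whp}, for every $S\subseteq V(G)$ with $e(S)\le KN/d$, there is a $k$-junta $J$ with $|(S\triangle J)\cap L|\le\eta N$.
\end{lemma}
\begin{proof}
Choose $\epsilon\in(0,1/2)$ such that $c_1=(1-\epsilon)^2c>1$, $y(c_1)>\epsilon$, and $(1-\epsilon)(y(c_1)-\epsilon)\ge y-\eta/3$. Generate the percolation as the union of two independent rounds, with probabilities $p_1=(1-\epsilon)p$ and $p_2\in[\epsilon p,p]$. We call the vertices or edges chosen in the second round \emph{sprinkled}. Unless stated otherwise, implicit constants in this proof may depend on $c,K,\eta$.

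\medskip\noindent\emph{The first round.} Let $b=\lfloor\epsilon d\rfloor$, and split $Q^d$ into $2^b$ subcubes according to the first $b$ coordinates. Since $p_1(d-b)\to c_1$, we may apply Lemmas \ref{sturdy} and \ref{core}, with $\delta=\epsilon$, to the first round in each subcube. \textbf{Whp} this succeeds in all the subcubes. The union of the resulting graphs is a $\gamma$-expanding subgraph $H$ of $G$, determined by the first round, which contains every vertex that is sturdy in its subcube. We have $H\subseteq L$, and by Claim \ref{conc}, \textbf{whp} $|H|\ge(y-\eta/3-o(1))N$. Together with \eqref{equi}, this gives
\begin{equation}\label{most}
|L\setminus H|\le\eta N/2.
\end{equation}

In the bond model, let $W$ be the set of sturdy vertices. In the site model, let $W$ be the set of vertices with a sturdy neighbour in their own subcube. Every vertex lies in $W$ with probability at least some constant $\beta>0$. In the site model, this holds because its number of such neighbours has mean $\Omega(1)$ and second moment $O(1)$. Call $x\in V(Q^d)$ \emph{good} if it has at least $\beta b/2$ neighbours in $W$. The neighbours of $x$ in the first $b$ directions lie in distinct subcubes, so they belong to $W$ independently. By the Chernoff bound and Markov's inequality, \textbf{whp} all but $n/d$ vertices are good. We now fix a first round for which $H$ exists and this holds.

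\medskip\noindent\emph{Approximating the cuts.} Let $\Pi$ be the orthogonal projection onto the eigenvectors of the Laplacian of $H$ with eigenvalues in $[0,\lambda/2]$. By Lemma \ref{heat}, its rank $D$ is at most $nd^{-\omega(1)}$. Call $C\subseteq H$ \emph{sparse} if $\mathcal E(\one_C)\le KN/d$. A sparse set satisfies
\[\|\one_C-\Pi\one_C\|^2\le\frac{2KN}{\lambda d},\qquad\|\Pi\one_C\|\le\sqrt n.\]
Partition the ball of radius $\sqrt n$ in the range of $\Pi$ into at most $(3\sqrt n)^D\le\exp(n/d^6)$ cells of diameter at most two. For each cell, choose one sparse set whose projection lies in it, if there is any. Let $\mathcal C$ be the family of chosen sets. It depends only on the first round.

If $e(S)\le KN/d$, then $S\cap H$ is sparse. The set $C\in\mathcal C$ chosen for its cell satisfies
\begin{equation}\label{container}
|(S\cap H)\triangle C|=\|\one_{S\cap H}-\one_C\|^2\le4+\frac{8KN}{\lambda d}=O(N/d).
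\end{equation}

\medskip\noindent\emph{The second round.} Fix $C\in\mathcal C$. In the bond model, put $W_1=C$ and $W_0=H\setminus C$, and let each vertex be its own \emph{anchor}. In the site model, put $W_1=\Gamma(C)$ and $W_0=\Gamma(H\setminus C)$; these sets may overlap. Give each vertex of $W_1$ an adjacent anchor in $C$, and each vertex of $W_0$ an adjacent anchor in $H\setminus C$. In both models $W\subseteq W_0\cup W_1$.

For $\ell\in\{1,3\}$, let $P_\ell$ be the number of paths of length $\ell$ in $Q^d$ that start in $W_1$ and end in $W_0$. A \emph{link} is such a path together with the corresponding anchors of its two ends. It is \emph{open} if all the vertices (in the site model) or all the edges (in the bond model) of the path are sprinkled. This has probability $\Omega(N/(nd^\ell))$ in both models. Let $Y_\ell$ be the maximum number of vertex-disjoint open links.

Call an open link \emph{isolated} if no other sprinkled vertex is within distance one of it, or, in the bond model, if no other sprinkled edge touches it. Given that a link is open, it is isolated with probability $(1-p_2)^{O(d)}=\Omega(1)$. If an open link meets an isolated one, then their paths have the same vertex set, and at most $24$ links share such a set. Therefore
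\[\E Y_\ell=\Omega\left(\frac{P_\ell N}{nd^\ell}\right).\]
One vertex or edge of the second round changes $Y_\ell$ by at most one. By McDiarmid's inequality, $Y_\ell\ge\E Y_\ell-N/d$ with probability at least $1-2\exp(-2n/d^5)$. So \textbf{whp} this holds for all $C\in\mathcal C$ and both values of $\ell$.

Now let $e(S)\le KN/d$, and take $C$ as in \eqref{container}. An open link is a walk in $G$ from $C$ to $H\setminus C$. So it contains an edge counted by $e(S)$, or it has an anchor in $(S\cap H)\triangle C$. Hence $Y_\ell=O(N/d)$, and we conclude that
\begin{equation}\label{paths}
P_1=O(n),\qquad P_3=O(nd^2).
\end{equation}

\medskip\noindent\emph{Passing to the cube.} Let $A$ be the set of good vertices with at least $\beta b/4$ neighbours in $W_1$. Every other good vertex has at least $\beta b/4$ neighbours in $W_0$. So an edge of $\partial A$ with two good ends is the middle edge of at least $(\beta b/4-1)^2$ paths counted by $P_3$. At most $n$ edges have an end that is not good. By \eqref{paths}, $|\partial A|=O(n)$, that is, $\Inf(A)=O(1)$.

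Similarly, every good vertex of $Z:=(W_0\cap A)\cup(W_1\setminus A)$ is an end of at least $\beta b/4$ paths counted by $P_1$. Thus $|Z|=O(n/d)$.

Let $\zeta>0$ be a small constant. Theorem \ref{friedgut} gives a $k$-junta $J$ with $\mu(A\triangle J)\le\zeta$, where $k$ depends on neither $d$ nor $S$. The set $Z'=(W_0\cap J)\cup(W_1\setminus J)$ then has size at most $2\zeta n$. Let $U=C\triangle(J\cap H)$. In the bond model, $U=Z'$. In the site model, every $v\in U$ has at least $d-k$ neighbours on its own side of $J$, and all of these lie in $Z'$. By \eqref{squares} and the Cauchy--Schwarz inequality,
\[(d-k)|U|\le\sum_{w\in Z'}\deg_R(w)=O_c(\sqrt\zeta\,n).\]
So in both models $|U|\le\eta N/3$ if $\zeta$ is small enough. Combining this with \eqref{most} and \eqref{container} proves the lemma.
\end{proof}

\section{The cost of a junta}
Only $O(N/d)$ edges of $G$ cross the boundary of a junta, while Lemma \ref{junta} allows $\eta N$ misplaced vertices. A cut could therefore avoid all these edges by moving their ends to the other side. The next lemma shows that, inside an expanding graph, each end that is moved costs essentially one other edge. We write $e_H(D)$ for the number of edges of $H$ leaving $D$.

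\begin{lemma}\label{flow}
Fix $\gamma$ and $j$. Let $H$ be a $\gamma$-expanding subgraph of $Q^d$ with $O(N)$ edges, and let $(\xi_u)_{u\in H}$ be independent $\mathrm{Bin}(j,p)$ variables. Then \textbf{wvhp} every $D\subseteq H$ satisfies
\[\sum_{u\in D}\xi_u\le e_H(D)+jp|D|+o(N/d).\]
\end{lemma}
\begin{proof}
Run the continuous-time walk on $H$ from $u$ for time $\tau=\ln^2d$, and let $a(u,f)$ be the probability that it crosses the edge $f$. The kernel is symmetric, so the expected number of crossings of $f$, summed over all starting points, is $2\tau$. The walk jumps at rate at most $d$. Hence
\[\sum_ua(u,f)\le2\tau,\qquad\sum_fa(u,f)\le\tau d.\]
Define the load of $f$ to be $g(f)=\sum_u\xi_ua(u,f)$, and put $Z=\sum_f(g(f)-1)_+$.

A walk started in $D$ either ends in $D$ or crosses an edge leaving $D$. Weighting the starting points by $\xi$, we get
\begin{align*}
\sum_{u\in D}\xi_u&\le\langle e^{-\tau\Delta}\xi,\one_D\rangle+\sum_{f\text{ leaving }D}g(f)\\
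&\le jp|D|+\sqrt n\,\|e^{-\tau\Delta}(\xi-jp\one)\|+e_H(D)+Z.
\end{align*}
The two error terms do not depend on $D$. By independence and Lemma \ref{heat},
\[\E\|e^{-\tau\Delta}(\xi-jp\one)\|^2=\sum_u\operatorname{Var}(\xi_u)\|e^{-\tau\Delta}\one_u\|^2\le nd^{-\omega(1)}.\]
So \textbf{wvhp} the first error term is at most $n/d^3$.

For the second, write each $\xi_u$ as a sum of $j$ Bernoulli variables. Then $g(f)=\sum_ig_i$, where the $g_i$ are independent and take values in $[0,1]$. If $g(f)>1$, then
\[g(f)-1\le g(f)^2-g(f)\le\sum_{i\ne i'}g_ig_{i'}.\]
Thus $\E(g(f)-1)_+\le(\E g(f))^2\le(2\tau jp)^2$, and $\E Z=O(N\tau^2/d^2)=o(N/d)$. Each Bernoulli variable changes $Z$ by at most $\tau d$. By McDiarmid's inequality, \textbf{wvhp} $Z\le\E Z+n/d^3=o(N/d)$.
\end{proof}

\begin{lemma}\label{lower}
Fix $k$ and $\eta>0$. \textbf{Whp} the following holds for all $I\subseteq I'\subseteq[d]$ with $|I'|=k$, all juntas $J$ depending only on the coordinates in $I'$, and all $S\subseteq V(G)$:
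\[e(S)\ge\Big(\kappa\sum_{i\in I}\Inf_i(J)-\eta\Big)\frac Nd-|I|\,p\,|(S\triangle J)\cap L|.\]
\end{lemma}
\begin{proof}
There are polynomially many triples $(I,I',J)$, so it suffices to prove the assertion \textbf{wvhp} for one of them. Split $Q^d$ into $2^k$ subcubes $Q_z$ according to the coordinates in $I'$. Apply Lemmas \ref{sturdy} and \ref{core} in each subcube, with a small $\delta>0$. \textbf{Wvhp} we obtain $\gamma$-expanding graphs $H_z\subseteq L$ with $O(N)$ edges, where $H_z$ is determined by the percolation inside $Q_z$.

Call an edge of $G$ \emph{essential} if it lies in $\partial J$, its direction is in $I$, and each of its ends is sturdy in its own subcube. Distinct subcubes are independent. So an edge of $\partial J$ with direction in $I$ is essential with probability at least $(y-\delta)^2pN/n$. By Claim \ref{conc}, \textbf{wvhp} the number of essential edges is at least
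\begin{equation}\label{essential}
\Big(\frac{c(y-\delta)^2}{2}\sum_{i\in I}\Inf_i(J)-o(1)\Big)\frac Nd.
\end{equation}

For $u\in H_z$, let $\xi_u$ be the number of edges of $G$ at $u$ with direction in $I$. Given the percolation inside $Q_z$, these are independent $\mathrm{Bin}(|I|,p)$ variables. In the site model this holds because the edges of $Q^d$ leaving $Q_z$ have distinct outer ends. So \textbf{wvhp} the conclusion of Lemma \ref{flow} holds for every $z$.

Given $S$, put $D_z=(S\triangle J)\cap H_z$. An essential edge that does not leave $S$ has an end in some $D_z$. The number of such edges is therefore at most
\[\sum_z\sum_{u\in D_z}\xi_u\le\sum_ze_{H_z}(D_z)+|I|\,p\,|(S\triangle J)\cap L|+o(N/d).\]
Since $J$ is constant on $Q_z$, every edge counted by $e_{H_z}(D_z)$ leaves $S$. No such edge is essential, as it lies inside a subcube. Hence the total number of essential edges is at most $e(S)+|I|p|(S\triangle J)\cap L|+o(N/d)$. Comparing this with \eqref{essential}, for small enough $\delta$, proves the lemma.
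\end{proof}

\section{Proofs of Theorems \ref{profile}--\ref{recovery}}

\begin{proof}[Proof of Theorem \ref{structure}]
We first prove (a) with $L$ in place of $L_1$. Let $\theta>0$ be small in terms of $c,K,\eta$. Apply Lemma \ref{junta} with accuracy $\theta$ to obtain $k_1\ge1$, and again with accuracy $\theta/k_1$ to obtain $k_2$. For $S\subseteq L$ with $e(S)\le KN/d$, let $J_1$ and $J_2$ be the two resulting juntas. Let $I$ be a set of $k_1$ coordinates that determines $J_1$. Lemma \ref{lower}, applied to $J_2$ with $k=k_1+k_2$ and with $\theta$ in place of $\eta$, gives
\[\kappa\sum_{i\in I}\Inf_i(J_2)\le\frac{d\,e(S)}{N}+(c+1)\theta.\]
By \eqref{equi}, we also have $\mu(J_1\triangle J_2)\le3\theta/y$.

For an assignment $w$ of the coordinates outside $I$, let $J^w=\{x:(x|_I,w)\in J_2\}$. This is a $k_1$-junta. For uniformly random $w$, the mean of $\Inf(J^w)$ is $\sum_{i\in I}\Inf_i(J_2)$, and the mean of $\mu(J^w\triangle J_1)$ is $\mu(J_2\triangle J_1)$. So some $J=J^w$ satisfies
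\[\Inf(J)+\theta^{-1/2}\mu(J\triangle J_1)\le\frac{d\,e(S)}{\kappa N}+O_c(\sqrt\theta).\]
This gives the required lower bound on $e(S)$. It also gives $\mu(J\triangle J_1)=O_{c,K}(\sqrt\theta)$, and then \eqref{equi} yields $|S\triangle(J\cap L)|\le\eta N$.

Next we check that $|L\setminus L_1|=o(N)$ \textbf{whp}. If $S\subseteq L$ is a union of components, then $e(S)=0$, so its junta has $\Inf(J)\le\eta/\kappa$. Since $T(x)\ge\min\{x,1-x\}$, it follows from \eqref{harper} and \eqref{equi} that $S$ or $L\setminus S$ has size $O_c(\eta N)$. If all the components had size $O_c(\eta N)$, then some union of them would contain about half of $L$, which is impossible for small $\eta$. Thus $|L\setminus L_1|=O_c(\eta N)$ for every $\eta>0$. This proves (a), and shows that \eqref{equi} holds with $L_1$ in place of $L$.

For (b), let $J$ be determined by a set $I$ of $k$ coordinates, and let $M$ be a large constant. Let $G^-$ be obtained from $G$ by deleting the edges with direction in $I$. Call a component of $G^-$ \emph{pendant} if it has at most $M$ vertices and meets exactly one deleted edge. Inside $L_1$, the other end of this edge lies in a component that is not pendant, since $|L_1|>2M$. Define $S\subseteq L_1$ as follows. A vertex outside the pendant components is in $S$ if and only if it is in $J$. Each pendant component goes to the same side as the other end of its deleted edge. There are $O(N/d)$ deleted edges, so $|S\triangle(J\cap L_1)|=O(N/d)$.

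Every edge leaving $S$ lies in $\partial J$ and has no end in a pendant component. Condition on a given edge of $\partial J$ being in $G$. The $G^-$-components of its ends lie in disjoint subcubes, so both have more than $M$ vertices with probability $y_M^2+o(1)$. The probability that one of them has at most $M$ vertices and meets a second deleted edge is at most $2Mkp=o(1)$. These events are local. So by Claim \ref{conc}, \textbf{whp}, simultaneously for all $J$ and $I$,
\[e(S)\le(y_M^2+o(1))\frac{pN}{n}|\partial J|+o(N/d)=\Big(\frac{cy_M^2}{2}\Inf(J)+o(1)\Big)\frac Nd.\]
Since $y_M\to y$ and $\Inf(J)\le k$, part (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{profile}]
Put $\alpha=s/|L_1|$. For the lower bound we may assume that $e(S)\le2\kappa N/d$, as $T\le1$. Theorem \ref{structure}(a) and \eqref{equi} give a junta $J$ with $|\mu(J)-\alpha|=O_c(\eta)$. By \eqref{harper},
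\[e(S)\ge\big(2\kappa T(\mu(J))-\eta\big)N/d.\]
Since $T$ is uniformly continuous and $\eta$ is arbitrary, the lower bound follows.

For the upper bound we may assume by symmetry that $\alpha\le1/2$. Fix a large $k$, and put $\omega_k=\max\{T(x):0\le x\le2^{-k}\}$. Let $J$ be the initial segment of the binary order with
\[\mu(J)=2^{-k}\max\{0,\lfloor2^k\alpha\rfloor-1\}.\]
It is a $k$-junta with $\Inf(J)=2T(\mu(J))$. Let $S'$ be given by Theorem \ref{structure}(b), taking $S'=\emptyset$ if $J=\emptyset$. By \eqref{equi}, $|S'|\le s$. Add to $S'$ the vertices of $L_1$ that follow $J$, one at a time in the binary order, until the size is exactly $s$. The result is $S=S'\cup(B\cap L_1)$, where $B$ is an interval starting right after $J$. Again by \eqref{equi}, $\mu(B)\le3\cdot2^{-k}$.

The interval $B$ is a union of at most three sets, each the image under an automorphism of an initial segment of measure at most $2^{-k}$. So $|\partial B|\le3\omega_kn$. By the last part of Claim \ref{conc}, \textbf{whp} every interval $B$ has at most $(pN/n)|\partial B|+o(N/d)$ edges of $G$ in its boundary. Therefore
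\[e(S)\le\big(2\kappa T(\mu(J))+\eta+3c\,\omega_k+o(1)\big)N/d.\]
Taking $k$ large and $\eta$ small completes the proof.
\end{proof}

For Theorem \ref{recovery} we need the following result.

\begin{thm}[Friedgut, Kalai, and Naor \cite{FKN}]\label{fkn}
There is an absolute constant $C_0$ with the following property. If $f:\{0,1\}^d\to\{\pm1\}$ has Fourier coefficients satisfying $\sum_{|X|\ge2}\hat f(X)^2\le\delta$, then $f$ agrees with a constant, or with some $\pm(-1)^{x_i}$, on all but $C_0\delta n$ vertices.
\end{thm}

\begin{proof}[Proof of Theorem \ref{recovery}]
For (a) we may assume that $\rho$ is small. Apply Theorem \ref{structure}(a), with $\eta$ small in terms of $\rho$ and $c$. By \eqref{equi}, the junta $J$ satisfies $\mu(J)=1/2+O_c(\eta)$, and $\Inf(J)\le1+\rho+\eta/\kappa$. For $f=2\one_J-1$ we have $\Inf(J)=\sum_X|X|\hat f(X)^2$, so
\[\sum_{|X|\ge2}\hat f(X)^2\le\Inf(J)-\operatorname{Var}(f)\le2\rho.\]
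Since $J$ is nearly balanced, Theorem \ref{fkn} shows that it is within $2C_0\rho n$ of a half-cube. Now (a) follows from \eqref{equi}.

For (b), run the construction in the proof of Theorem \ref{profile} with $s=\lfloor|L_1|/2\rfloor$, taking each of the $d$ coordinates in turn as the most significant one. The bound for intervals holds for all $d$ orders at once. So \textbf{whp}, for every $i$, some bisection with $(\kappa+o(1))N/d$ edges agrees with $\{x_i=0\}$ on all but $o(N)$ vertices of $L_1$.

Let $\rho_0=1/(40C)$, and let $\mathcal B$ be the family of bisections whose number of edges is at most $1+\rho_0$ times the minimum. By (a), each member of $\mathcal B$ agrees with a half-cube on all but $|L_1|/20$ vertices of $L_1$. Declare $S,S'\in\mathcal B$ equivalent if $|S\triangle S'|/|L_1|\notin[1/4,3/4]$. By \eqref{equi}, this happens exactly when their half-cubes use the same coordinate. By Theorem \ref{profile} and the previous paragraph, every coordinate occurs, so there are exactly $d$ classes.

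Choose from each class a member with the fewest edges, and call these $S_1,\dots,S_d$. This uses only the unlabelled graph. Each $S_j$ has at most $(\kappa+o(1))N/d$ edges. So by (a), it agrees with a half-cube in the coordinate of its class on all but $o(N)$ vertices of $L_1$, uniformly in $j$. The map $\varphi(v)=(\one_{S_1}(v),\dots,\one_{S_d}(v))$ has the required property.
\end{proof}

\section{Proof of Theorem \ref{cycle}}
We find many long disjoint paths and then join their end segments, as in \cite{ADEKKL}. The joining uses depth first search, as in \cite{BKS}. Choose $\epsilon>0$ with $(1-\epsilon)c>1$. Write $R=R_1\cup R_2$, where $R_1$ and $R_2$ are independent with densities $(1-\epsilon)p$ and $p_2\ge\epsilon p$. By Section 2, \textbf{whp} $R_1$ has size $O(N)$, satisfies \eqref{squares}, and contains a $\gamma$-expanding induced subgraph $H$ of order $\Omega(N)$. Fix such an $R_1$.

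Let $\ell=3\lceil\exp(d^{0.7})\rceil$. Take a maximal family $\mathcal P$ of disjoint $\ell$-vertex paths in $H$, and let $Z$ be the set of their vertices. We claim that $|Z|=\Omega(N)$.

Suppose that a component of $H-Z$ has at least $\ell^2$ vertices. Take a depth first search tree of it, and a deepest vertex $v$ whose subtree has at least $\ell^2$ vertices. Delete the path from the root to $v$, which has fewer than $\ell$ vertices by the maximality of $\mathcal P$. Every edge of the component joins a vertex to one of its ancestors. So the proper descendants of $v$, of which there are at least $\ell^2-1$, now lie in components of order less than $\ell^2$. Repeating this, we delete a set $Z'$ of at most $2|H|/\ell$ vertices, after which all components have order less than $\ell^2\le m_0$. Each remaining component $U$ sends at least $\gamma|U|$ edges to $Z\cup Z'$. By \eqref{squares} and the Cauchy--Schwarz inequality,
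\[\gamma\big(|H|-|Z\cup Z'|\big)\le\sum_{v\in Z\cup Z'}\deg_{R_1}(v)=O\big(\sqrt{N|Z\cup Z'|}\big).\]
This proves the claim. Put $M=|\mathcal P|$, so that $M\ell=\Omega(N)$ and $M\le n\exp(-d^{0.7})$.

Call the first and last thirds of each path its \emph{head} and its \emph{tail}. A \emph{connector} from $P$ to $P'$ is a path in $Q^d-Z$, with at most $d^{0.55}$ vertices, from a neighbour of the tail of $P$ to a neighbour of the head of $P'$.

Let $\mathcal A,\mathcal B\subseteq\mathcal P$ be disjoint families, each of size at least $M/10$. Let $A$ be the union of the tails in $\mathcal A$, and $B$ the union of the heads in $\mathcal B$. Both sets have size $\Omega(N)$. By \eqref{squares}, $d|A|=O(\sqrt{n|\Gamma(A)|})$, so $|\Gamma(A)|=\Omega(n)$, and likewise $|\Gamma(B)|=\Omega(n)$. Harper's vertex-isoperimetric inequality \cite{H66} implies that a set whose measure is bounded away from $0$ and $1$ has $\Omega(n/\sqrt d)$ external neighbours. So by Menger's theorem there are $\Omega(n/\sqrt d)$ disjoint paths, possibly single vertices, from $\Gamma(A)$ to $\Gamma(B)$. Only $O(n/d)$ of them meet $Z$, and at most $n/d^{0.55}$ have more than $d^{0.55}$ vertices. The rest are connectors.

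Each of these connectors lies in $R_2$ independently, with probability at least $\exp(-d^{0.6})$. Put $q=n\exp(-2d^{0.6})$. By the Chernoff bound, fewer than $q$ of them lie in $R_2$ with probability at most $e^{-q/4}=o(4^{-M})$. Also $q>Md^{0.55}$. Thus \textbf{whp} the following holds.
\begin{itemize}
\item[$(*)$] For all disjoint $\mathcal A,\mathcal B\subseteq\mathcal P$ of size at least $M/10$, and every set of at most $Md^{0.55}$ forbidden vertices, $R_2$ contains a connector from $\mathcal A$ to $\mathcal B$ that avoids the forbidden vertices.
\end{itemize}

Now run a depth first search on $\mathcal P$. If $R_2$ contains a connector from the top path of the stack to an unvisited path, disjoint from all connectors used so far, use it and push the new path. Otherwise pop the top path and declare it finished. When the stack is empty, push any unvisited path. At some moment there are equally many finished and unvisited paths. Every connector in $R_2$ from a finished path to an unvisited one meets a used connector, so by $(*)$ both families have size less than $M/10$.

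At that moment the stack holds at least $4M/5$ paths, joined in order by disjoint connectors. Apply $(*)$ to its last $\lceil M/10\rceil$ paths and its first $\lceil M/10\rceil$ paths, again forbidding the used connectors. This closes a cycle in $G$ containing the middle thirds of at least $M/2$ paths. Its length is at least $M\ell/6=\Omega(n/d)$. \qed

\end{document}
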